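\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\So}{\mathring{S}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The spherical cap conjecture for stable surfaces]
{The spherical cap conjecture for stable embedded surfaces of small mean
curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact embedded stable surface in Euclidean three-space
with constant mean curvature $H\neq0$, bounded by a circle of radius $r$,
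is a spherical cap whenever $|H|r$ is smaller than a universal constant.
Nothing is assumed about its genus, its area, or its position with respect
to the plane of the circle.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of H. Hopf, of A. D. Alexandrov, and of J. L. Barbosa and
M. do Carmo characterize the round sphere among closed constant mean
curvature surfaces by genus zero, by embeddedness and by stability. Each
suggests a conjecture for surfaces bounded by a circle \cite{Lopez2025}.
The conjecture for disks was recently proved by J. M. Espinar
\cite{Espinar} and, independently, by D. Maximo and I. Nunes \cite{MN}. An
actual soap bubble on a wire ring is embedded and stable, but its topology
is not prescribed. The statement that would explain its shape is the
following, which is among the open problems of \cite[Section 2]{Lopez2025}.

\begin{quote}
{\bf The Spherical Cap Conjecture for soap bubbles.} \emph{A compact
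embedded stable surface in $\R^3$ with constant mean curvature $H\neq0$
and circular boundary is a spherical cap.}
\end{quote}

We prove it for small mean curvature, which is the regime of large bubbles.

\begin{quote}
{\bf Theorem A.} \emph{There is a universal constant $\varepsilon_0>0$
with the following property. Let $\Sigma\subset\R^3$ be a compact
connected embedded stable surface with constant mean curvature $H$, smooth
up to the boundary and bounded by a circle of radius $r$. If
$0<|H|r\leq\varepsilon_0$, then $\Sigma$ is a spherical cap.}
\end{quote}

A short complement covers the volumes from zero to somewhat beyond the
volume $\frac23\pi r^3$ of the hemisphere. It needs neither embeddedness
nor stability.

\begin{quote}
{\bf Theorem B.} \emph{Let $X:\Sigma\to\R^3$ be a smooth immersion of a
compact connected surface of any genus, with constant mean curvature
$H\neq0$, mapping $\partial\Sigma$ diffeomorphically onto a circle of
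radius $r$. If the algebraic volume $V$ enclosed by $X$ and the planar disk
satisfies $|V|\leq\frac83r^3$, then $X$ is an embedding onto a spherical
cap.}
\end{quote}

These results fall short of the full conjecture. The constant
$\varepsilon_0$ comes from a compactness argument and is not explicit, and
we say nothing about surfaces with both $|H|r>\varepsilon_0$ and
$|V|>\frac83r^3$.

Some hypothesis is needed in Theorem A besides the smallness of $|H|r$,
because the immersed examples of N. Kapouleas \cite{Kapouleas} exist for
every value of $|H|r$ in $(0,1)$. L. J. Al\'ias, R. L\'opez and B. Palmer
\cite{ALP} settled the case of stable disks, and the work \cite{MN} began
as an attempt to bound the genus of a stable surface. For embedded
surfaces, M. Koiso \cite{Koiso} obtained the cap when the surface avoids
the exterior of the circle in its plane. F. Brito, R. S\'a Earp,
W. H. Meeks III and H. Rosenberg \cite{SBMR} obtained it when the surface
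is transverse to that plane along the circle. Both hypotheses confine the
surface to a half-space, where Alexandrov reflection applies. A. Ros and
H. Rosenberg \cite{RR} studied the limit $H\to0$ for convex planar
boundaries, again in a half-space, and R. L\'opez and S. Montiel \cite{LM}
treated small volumes.

We argue by contradiction, along a sequence with $r=1$ and $H\to0$. Seen
from far away, the surfaces converge to one round sphere. A test function
built from the conformal field that rotates space about the circle shows
that their limit near the circle is flat. This does not finish the proof,
because handles can collapse onto the boundary. By a theorem of J. P\'erez
\cite{Perez}, they can only do so through halves of Enneper's surface, and
this leaves a single configuration: two sheets over the disk and one over
its exterior. The two inner sheets lie on opposite sides of the small cap,
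at distances of order $\varepsilon_1$ and $\varepsilon_2$. The flux bounds
the mean square oscillation $\eta$ of the contact angle from below by a
multiple of $\varepsilon_1\varepsilon_2$. Two exact integral identities
then give $\eta=o(\eta)$.

Our test function is modelled on those of Barbosa and do Carmo \cite{BdC}
and of G. Wang and C. Xia \cite{WX}. The use of an angle function about the
boundary, and the three-sheeted picture, go back to R. Hardt and L. Simon
\cite{HS}. The second of our integral identities is closely related to the
vector identity of \cite{MN}.

Section \ref{sec:prelim} collects notation and known results. Section
\ref{sec:boundary} excludes the three-sheeted configuration, and contains
the main new argument. Section \ref{sec:compact} shows that counterexamples
would produce that configuration, and Section \ref{sec:proof} proves the
two theorems.

\section{Preliminaries}\label{sec:prelim}

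\subsection{Conventions}
After a similarity, $\Gamma$ is the unit circle about the origin in the
plane $P=\{z=0\}$, where $z=\langle X,\kk\rangle$, and $D\subset P$ is the
open unit disk. We write $B_t(x)$ for open balls of $\R^3$, $B_t=B_t(0)$,
and $d_\Gamma$ for the distance to $\Gamma$. We choose the unit normal $N$
so that $\Delta X=2HN$ with $H>0$, and we put $dN=-dX\circ S$ and
$\So=S-H\,\Id$. Set
\[
 p=\langle X,N\rangle,\qquad \rho=\tfrac12(|X|^2-1),\qquad c=HX+N .
\]
Then $dc=-dX\circ\So$ and $\Delta c=-|\So|^2N$. The tensor $\So$ is the
real part of the Hopf differential, which is holomorphic.

We use two known rigidity results. If $\Sigma$ is a disk, it is a cap
\cite{Espinar,MN}. If $\Sigma$ lies in a closed ball of radius $1/H$, it is
a cap; this is due to Barbosa, see \cite[Theorem 5.3.1]{Lopez2013}.

\subsection{The boundary data and the flux}
Let $e_r=X$ along $\Gamma$. After a reflection in $P$ if necessary, the
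inward conormal and the normal are
\[
 \nu=-\cos\omega\,e_r-\sin\omega\,\kk,\qquad
 N=-\sin\omega\,e_r+\cos\omega\,\kk ,
\]
where $\omega$ is the contact angle. For a vector field $Y$ on $\R^3$ put
\[
 \DD Y=\dv Y-\langle\nabla_NY,N\rangle+2H\langle Y,N\rangle,
\]
regarded as a function of $(X,N)$. The first variation formula reads
\begin{equation}\label{eq:first}
 \int_\Sigma\DD Y=-\int_\Gamma\langle Y,\nu\rangle .
\end{equation}
For $Y=\kk$ this is the flux formula $\int_\Gamma\sin\omega=2\pi H$. In
particular $H\leq1$.

Put $h=\sqrt{1-H^2}$ and $\omega_0=\arcsin H$. Let $\Cp$ be the small cap
with contact angle $\omega_0$. It is a graph over $\overline D$, and
$c=h\kk$ on it. For a function $F(X,N)$ we write
\[
 [F]=\int_\Sigma F-\int_\Cp F .
\]
By \eqref{eq:first},
\begin{equation}\label{eq:bracket}
 [\DD Y]=\int_\Gamma\langle Y,e_r\rangle(\cos\omega-h)
 +\langle Y,\kk\rangle(\sin\omega-H).
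\end{equation}
If $Y$ is a Killing field, then $\DD Y=2H\langle Y,N\rangle$ and
$\dv Y=0$, so $[\DD Y]=0$. Hence
\begin{equation}\label{eq:flux}
 \int_\Gamma(\sin\omega-H)=0,\qquad
 \int_\Gamma(\sin\omega-H)\,e_r=\int_\Gamma(\cos\omega-h)\,e_r=0 .
\end{equation}
With $\delta=\omega-\omega_0$ and $\eta=\int_\Gamma(1-\cos\delta)$, the
first of these identities gives
\begin{equation}\label{eq:eta}
 h\int_\Gamma\sin\delta=H\eta,\qquad h\int_\Gamma(\cos\omega-h)=-\eta .
\end{equation}

\subsection{Stability}
Let $Q(f)=\int|\nabla f|^2-|S|^2f^2$. A surface is \emph{stable} if
$Q(f)\geq0$ for every compactly supported $f$ that vanishes on the boundary
and has $\int f=0$. It is \emph{strongly stable} if this holds without the
condition $\int f=0$. Of two disjoint domains in a stable surface, at least
one is strongly stable. We use the following theorems, in which all
surfaces are connected and oriented.
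\begin{enumerate}[(S1)]
\item A complete stable constant mean curvature surface in $\R^3$ is a
plane or a round sphere \cite{BdC,daSilveira,LR}.
\item On a complete noncompact surface, $-\Delta+q$ is nonnegative if and
only if $\Delta f=qf$ has a positive solution. No complete conformal metric
on the unit disk has $-\Delta+2K\geq0$, where $K$ is its curvature
\cite[Theorems 1 and 2]{FCS}.
\item A properly embedded strongly stable minimal surface with quadratic
area growth, whose boundary is a straight line, is a half-plane or half of
Enneper's surface \cite{Perez}.
\end{enumerate}

Up to similarity, half of Enneper's surface is
\[
 (\xi,\zeta)\longmapsto\bigl(\xi+\tfrac13\xi^3-\xi\zeta^2,\
 \zeta(\xi^2-1-\tfrac13\zeta^2),\ 2\xi\zeta\bigr),\qquad\zeta\geq0 .
\]
Its density at infinity is $3/2$. Its angle about the boundary line is
\begin{equation}\label{eq:enneper}
 \arg\bigl(\xi^2-1-\tfrac13\zeta^2+2i\xi\bigr),\quad
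 \hbox{with range the open interval }(0,2\pi).
\end{equation}

The next lemma is due to W. H. Meeks III, J. P\'erez and A. Ros \cite{MPR}.
We include its proof.

\begin{lemma}\label{lem:point}
Let $L$ be a strongly stable constant mean curvature surface without
boundary, immersed in $\R^3\setminus\{0\}$ with induced metric $I$. If
$\tilde I=|X|^{-2}I$ is complete, then $L$ is totally geodesic.
\end{lemma}

\begin{proof}
We have $\Delta\log|X|=2Hp/|X|^2+2p^2/|X|^4\geq-H^2/2$. So the curvature of
$\tilde I$ satisfies
$-2\tilde K/|X|^2\leq H^2-2K\leq|S|^2$. Since $Q\geq0$, the surface is not
compact. By (S2) its universal cover carries a positive solution of
$\Delta f+|S|^2f=0$, and so it has $-\tilde\Delta+2\tilde K\geq0$. Hence
the cover is conformally the plane. There the positive superharmonic
function $f$ is constant, and so $S=0$.
\end{proof}

\subsection{The angle function}\label{sub:angle}
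Define $s\geq0$ and an angle $\tau$ by
\[
 -\rho-iz=se^{i\tau}.
\]
Near $\Gamma$, the pair $(-\rho,-z)$ is a system of coordinates on each
meridian half-plane, isometric to first order at $\Gamma$. The level set
$\{\tau=\theta\}$ is the spherical or planar cap with contact angle
$\theta$. Its mean curvature is $\sin\theta$ for the normal pointing toward
decreasing $\tau$. We have $\tau=0$ on $D$ and $\tau=\pi$ on
$P\setminus\overline D$, modulo $2\pi$.

Suppose that $\Sigma$ is embedded. A closed curve in its interior can be
pushed off $\Sigma$, so it does not link $\Gamma$. Therefore $\tau$ lifts
to a real function on $\Sigma$, continuous up to $\Gamma$, where it is a
determination of $\omega$.

The corresponding lift of the interior of $\Sigma$ separates the universal
cover of $(\R^3\cup\{\infty\})\setminus\Gamma$ into two components. A very
small meridian circle crosses $\Sigma$ once. It follows that the points
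with $\tau\ll0$ and those with $\tau\gg0$ lie in different components,
$W^-$ and $W^+$ respectively, and that $N$ points into $W^-$.

Let $\mathcal H(\theta,b,s)$ be the mean curvature, toward decreasing
$\tau$, of the surface of revolution $\{\tau=\theta+bs\}$. For small $s$
this surface is smooth up to its boundary $\Gamma$. We have
$\mathcal H(\theta,0,s)=\sin\theta$. We also have
$\mathcal H(\theta,b,0)=\sin\theta-b$, because the curve
$s\mapsto se^{i(\theta+bs)}$ has curvature $2b$ at the origin. Hence there
is $s_0>0$ such that
\begin{equation}\label{eq:barrier}
 |\mathcal H(\theta,b,s)-\sin\theta+b|\leq|b|/2
 \qquad\hbox{for }|b|\leq4,\ s\leq s_0 .
\end{equation}

We shall compare mean curvatures at one-sided contacts of $\Sigma$ with
these surfaces. The comparison is also valid at points of $\Gamma$. There
the two surfaces are tangent graphs over the same domain, and a quadratic
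form that is nonnegative on a half-plane is nonnegative. If $H<1$, the
choice $b=\mp4$ shows that, on $\Sigma\cap\{s<s_0\}$, the function
$\tau+4s$ has no local maximum and $\tau-4s$ has no local minimum. Thus,
for $t\leq s_0$,
\begin{equation}\label{eq:tube}
 \min_{\Sigma\cap\{s=t\}}\tau-4t\ \leq\ \tau\ \leq\
 \max_{\Sigma\cap\{s=t\}}\tau+4t
 \qquad\hbox{on }\Sigma\cap\{s\leq t\}.
\end{equation}

\section{The three-sheet lemma}\label{sec:boundary}

In this section and the next, $\Sigma=\Sigma_j$ is a sequence of compact
connected embedded surfaces bounded by $\Gamma$, with constant mean
curvatures $H=H_j\to0$. We usually omit the index, and we pass to
subsequences freely. Constants $C$ do not depend on $j$, and $o(\cdot)$
refers to $j\to\infty$. We call the sequence \emph{three-sheeted} if the
following conditions hold.
\begin{enumerate}[(T1)]
\item On compact subsets of $\R^3\setminus\Gamma$, $\Sigma$ converges
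smoothly to $D$ with multiplicity two and to $P\setminus\overline D$ with
multiplicity one. On all three sheets $N\to\kk$. The function $\tau$ tends
to $0$ and to $2\pi$ on the two inner sheets, and to $\pi$ on the outer
one.
\item $\area(\Sigma\cap B_t(x))\leq Ct^2$ for all $x$ and $t$.
\item There are $R\geq2$ and vectors $\ee=\ee_j\to\kk$ such that
$\Sigma\setminus B_R$ is connected and, on it,
\[
 |c-\ee|\leq C|X|^{-5/2}\,
 \|c-\ee\|_{L^2(\Sigma\cap B_{2R}\setminus B_1)} .
\]
\end{enumerate}

\begin{lemma}\label{lem:three}
There is no three-sheeted sequence.
\end{lemma}

The proof occupies this section and does not use stability. Its difficulty
is that the union of $\Cp$ with a disjoint sphere of radius $1/H$ satisfies
every integral identity that $\Sigma$ does. All errors must therefore be
measured by quantities that vanish on such unions.

\subsection{The distances to the small cap}
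By (T1), (T3) and \eqref{eq:tube}, we have $\min_\Sigma\tau\to0$ and
$\max_\Sigma\tau\to2\pi$. Here we use that $\cos\tau<0$ outside the closed
unit ball. At both extrema $N$ points toward decreasing $\tau$, since it
points into $W^-$. Comparison with the level sets of $\tau$ gives
$\sin(\max\tau)\leq H\leq\sin(\min\tau)$. Thus
\[
 \varepsilon_1=\min_\Sigma\tau-\omega_0,\qquad
 \varepsilon_2=2\pi+\omega_0-\max_\Sigma\tau
\]
are nonnegative and tend to zero. If one of them vanished, the interior or
the boundary maximum principle would give $\Sigma=\Cp$, contrary to (T1).
So both are positive.

It follows that $\Sigma$ meets $\Cp$ only along $\Gamma$, and that
$\Sigma\cap B_1$ is the disjoint union of
\[
 \Sigma_1=\Sigma\cap B_1\cap\{\tau<\pi/2\}\quad\hbox{and}\quad
 \Sigma_2=\Sigma\cap B_1\cap\{\tau>3\pi/2\}.
\]
These lie on opposite sides of $\Cp$, and each contains one inner sheet.

\begin{lemma}\label{lem:harnack}
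Over each compact set $D'\subset D$, $\Sigma_i$ is a graph whose $C^1$
distance to $\Cp$ is at most $C(D')\,\varepsilon_i$.
\end{lemma}

\begin{proof}
Let $t>0$ be the minimum of $(\tau-\omega_0)/(1+4s)$ on
$\Sigma\cap\{s\leq s_0\}$, so that $t\to0$. Suppose it is attained at a
point with $s<s_0$. There $\Sigma$ touches $\{\tau=\omega_0+t+4ts\}$ from
the side of larger $\tau$, and the other side lies in $W^-$. By
\eqref{eq:barrier}, $H\leq\sin(\omega_0+t)-2t<H$, which is absurd.

So the minimum is attained on $\{s=s_0\}$, and therefore
\[
 \min_{\Sigma\cap\{s\geq s_0\}}(\tau-\omega_0)\leq(1+4s_0)\,\varepsilon_1 .
\]
This last minimum is attained on the first inner sheet. The vertical
distance from that sheet to $\Cp$ is a positive solution of a linear
elliptic equation, with uniform bounds on compact subsets of $D$. The
Harnack inequality and interior estimates give the claim for $i=1$. For
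$i=2$ use the barriers $\{\tau=2\pi+\omega_0-t-4ts\}$.
\end{proof}

Let $\varepsilon=\min(\varepsilon_1,\varepsilon_2)$ and
$\varepsilon'=\max(\varepsilon_1,\varepsilon_2)$. Let $\Sigma_*$ be a piece
$\Sigma_i$ with $\varepsilon_i=\varepsilon$. We do not assume that
$\varepsilon$ and $\varepsilon'$ are comparable.

\begin{lemma}\label{lem:osc}
We have $\eta>0$, $\ \varepsilon'\int_\Gamma|\sin\delta|\leq C\eta$, and
$\varepsilon\varepsilon'\leq C\eta$.
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\varepsilon_1\leq\delta\leq2\pi-\varepsilon_2$, so
$\eta>0$. Since $\sin\delta=(1-\cos\delta)\cot(\delta/2)$, the positive and
negative parts of $\sin\delta$ have integrals at most $2\eta/\varepsilon_1$
and $2\eta/\varepsilon_2$. By \eqref{eq:eta} these two integrals differ by
$H\eta/h$. This gives the second assertion. For the third, integrate
$|\sin\delta|+1-\cos\delta\geq|e^{i\delta}-1|\geq2\sin(\varepsilon/2)$.
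\end{proof}

\subsection{Integrals over the nearer sheet}
Set
\[
 \dd=c-\ee,\qquad\dd_0=c-h\kk,\qquad\bb=\ee-h\kk,\qquad\beta=|\bb|\to0,
\]
and define the excess
\[
 E=\int_{\Sigma\setminus\Sigma_*}|\dd|^2+\int_{\Sigma_*}|\dd_0|^2 .
\]
On a fixed compact part of the inner sheet that is not in $\Sigma_*$, Lemma
\ref{lem:harnack} gives $|\dd_0|\leq C\varepsilon'$. Since
$\bb=\dd_0-\dd$, we get $\beta\leq C(\varepsilon'+\sqrt E)$. Together with
Lemma \ref{lem:osc} and $\varepsilon^2\leq\varepsilon\varepsilon'$, this
yields
\begin{equation}\label{eq:beta}
 \beta\varepsilon\leq C\bigl(\eta+\sqrt{\eta E}\bigr),\qquad
 \beta^2\int_\Gamma|\sin\delta|\leq C(\eta+E).
\end{equation}

\begin{lemma}\label{lem:linear}
For every $F\in C^2(\overline B_1\times\overline B_1)$,
\[
 \Bigl|\int_{\Sigma_*}F(X,N)-\int_\Cp F(X,N)\Bigr|
 \leq C\|F\|_{C^2}(\varepsilon+E).
\]
\end{lemma}

\begin{proof}
For $X\in B_1$ let $\hat X$ be the point of $\Cp$ on the same vertical
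line. Write $X=\hat X+g\kk$, and let $n$ be the normal of $\Cp$ at
$\hat X$. Then $\dd_0=N-n+Hg\kk$.

Let $\Omega\subset B_1$ be the region between $\Cp$ and $\Sigma_*$. Thus
$\Omega$ is the projection of $W^-\cap\{\omega_0<\tau<\pi/2\}$ if
$\Sigma_*=\Sigma_1$, and of $W^+\cap\{3\pi/2<\tau<2\pi+\omega_0\}$
otherwise. By (T1), $z$ and $g$ tend to zero uniformly on
$\Omega\cup\Sigma_*$. Put
\[
 \Lambda=\int_{\Sigma_*}|g|,\qquad T=\int_{\Sigma_*}|N-n|^2,\qquad
 \sigma(t)=\area(\Omega\cap\partial B_t).
\]

Given $F$, consider the vector field
$U=\partial_NF+(F-\langle\partial_NF,n\rangle)\,n$, with $F$ and
$\partial_NF$ evaluated at $(\hat X,n)$. Since
$\langle n,N\rangle=1-\frac12|N-n|^2$, Taylor's formula gives
\[
 |F(X,N)-\langle U,N\rangle|\leq C\|F\|_{C^2}\bigl(|g|+|N-n|^2\bigr).
\]
The divergence theorem now gives, for almost every $t\in(\frac12,1)$,
\begin{multline}\label{eq:div}
 \int_{\Sigma_*\cap B_t}F-\int_{\Cp\cap B_t}F
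 =\pm\Bigl(\int_{\Omega\cap B_t}\dv U
 -\int_{\Omega\cap\partial B_t}\langle U,X/t\rangle\Bigr)\\
 +O\bigl(\|F\|_{C^2}(\Lambda+T)\bigr).
\end{multline}
It therefore suffices to bound $|\Omega|$, $\sigma(t)$, $\Lambda$ and $T$
by $C(\varepsilon+E)$, and to let $t\to1$.

Apply \eqref{eq:div} to
\[
 F=\DD\bigl(\tfrac12(t^2-|X|^2)\kk\bigr)
 =-z+p\langle N,\kk\rangle+H(t^2-|X|^2)\langle N,\kk\rangle .
\]
Both integrals on the left vanish, because the vector field vanishes on
$\partial B_t$. Moreover $U=X-z\kk+O(H)$, so
$\langle U,X/t\rangle\geq\frac14$ on $\Omega\cap\partial B_t$. Hence
\[
 \sigma(t)\leq C(|\Omega|+\Lambda+T).
\]
Next apply the divergence theorem to $|g|\kk$, and use
$1-\langle N,\kk\rangle\leq|N-n|^2+|n-\kk|^2$. This gives
$\Lambda\leq|\Omega|+o(|\Omega|+\Lambda+T)$. So
$\Lambda+\sigma(t)\leq C(|\Omega|+T)$.

For $0<a<\frac12$, Lemma \ref{lem:harnack} gives
\[
 |\Omega|=|\Omega\cap B_{1-a}|+\int_{1-a}^1\sigma(t)\,dt
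 \leq C(a)\,\varepsilon+Ca\,(|\Omega|+T).
\]
Fixing $a$ small, we get $|\Omega|\leq C(\varepsilon+T)$. Finally
$T\leq2E+2H^2\int_{\Sigma_*}g^2\leq2E+o(\varepsilon+T)$.
\end{proof}

\subsection{Two identities}
Put $y=HX-\ee$, $u=\frac12(|y|^2-1)$ and $w=\langle\dd,N\rangle$. Since
$\dd=y+N$,
\begin{equation}\label{eq:w}
 w=1+\langle y,N\rangle=\tfrac12|\dd|^2-u .
\end{equation}
Let $u_0$ and $w_0$ be the same functions with $h\kk$ in place of $\ee$.
Then $u_0=H^2\rho-Hhz$. The quantities $\dd_0$, $u_0$ and $w_0$ vanish on
$\Cp$. For $v\in\R^3$ set
\[
 G(v)=H\bigl\langle X,\ |v|^2N-2\langle v,N\rangle v\bigr\rangle .
\]

\begin{lemma}\label{lem:identities}
With $J=\int_\Gamma\langle\bb,X\rangle^2(\cos\omega-h)$,
\begin{align}
 \bigl[\,|\dd|^2(1+w)-3w^2\bigr]&=-\frac{|\ee|^2-h^2}{2h}\,\eta+J,
 \label{eq:id1}\\
 \bigl[\,w^2+G(\dd)\bigr]&=-\frac{|\ee|^2+h^2}{2h}\,\eta-J .
 \label{eq:id2}
\end{align}
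\end{lemma}

\begin{proof}
Let $Y_1=uy/H$ and $Y_2=(u\ee-\langle\ee,y\rangle y)/H-Y_1$. The tangential
part of $y$ has squared length $|\dd|^2-w^2$. So, by \eqref{eq:w},
\begin{align*}
 \DD Y_1&=2uw+|\dd|^2-w^2=|\dd|^2(1+w)-3w^2,\\
 \DD(Y_1+Y_2)&=2\langle\ee,uN-wy\rangle
 =\langle\ee,|\dd|^2N-2w\dd\rangle .
\end{align*}
Substitute $\ee=HX-y$ in the second line. Since
$-2\langle y,uN-wy\rangle=2uw+|\dd|^2$, we get $\DD Y_2=w^2+G(\dd)$.

On $\Gamma$ we have $u=\frac12(|\ee|^2-h^2)-H\langle\bb,X\rangle$. Hence,
up to constant vectors, on $\Gamma$,
\[
 Y_1=uX+\langle\bb,X\rangle\ee,\qquad
 Y_2=\tfrac12(|\ee|^2+h^2)X-\langle\bb,X\rangle\ee .
\]
Insert these in \eqref{eq:bracket}. By \eqref{eq:flux}, the constant
vectors, the vertical components and the first harmonics of the radial
components contribute nothing. What remains is evaluated by \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
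Since $\cos\omega-h=h(\cos\delta-1)-H\sin\delta$, \eqref{eq:beta} gives
$J=o(\eta+E)$.

Next we estimate $[G(\dd)]$. We have $|G(v)|\leq3H|X||v|^2$. By (T2) and
(T3), the integral of $|G(\dd)|$ over $\Sigma\setminus\Sigma_*$ is $O(HE)$.
So is the integral of $|G(\dd_0)|$ over $\Sigma_*$. The function
$G(\dd)-G(\dd_0)$ is a polynomial in $(X,N)$ with $C^2$ norm $O(H\beta)$,
and it equals $G(\dd)$ on $\Cp$. By Lemma \ref{lem:linear} and
\eqref{eq:beta}, $[G(\dd)]=o(\eta+E)$. Thus \eqref{eq:id2} becomes
\begin{equation}\label{eq:step}
 [w^2]+\eta=o(\eta+E).
\end{equation}

We now bound $[w^2]$ from below. Write $w=\ell+w_0$ with
$\ell=-\langle\bb,N\rangle$. By \eqref{eq:w},
\[
 w^2\geq\ell^2+2\ell w_0=(\ell^2-2\ell u_0)+\ell|\dd_0|^2 .
\]
The function $\ell^2-2\ell u_0$ equals $w^2$ on $\Cp$, and its $C^2$ norm
is $O(\beta^2+H\beta)=o(\beta)$. We discard the nonnegative integral over
$\Sigma\setminus\Sigma_*$, and apply Lemma \ref{lem:linear} and
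\eqref{eq:beta} on $\Sigma_*$. This gives $[w^2]\geq-o(\eta+E)$. By
\eqref{eq:step},
\begin{equation}\label{eq:small}
 \eta=o(\eta+E),\qquad[w^2]=o(\eta+E).
\end{equation}

Now \eqref{eq:id1} gives $[\,|\dd|^2(1+w)]=o(\eta+E)$. For large $j$ we
have $1+w\geq\frac12$ on $\Sigma$. Inside $B_R$ this follows from
\eqref{eq:w} and $u\to0$. Outside $B_R$ it holds because $\dd\to0$
uniformly, by (T1)--(T3). In the same way $1+w_0\geq\frac12$ on $\Sigma_*$.
The function $|\dd|^2(1+w)-|\dd_0|^2(1+w_0)$ has $C^2$ norm $O(\beta)$, and
it equals $|\dd|^2(1+w)$ on $\Cp$. By Lemma \ref{lem:linear} and
\eqref{eq:beta},
\[
 \tfrac12E\leq C\beta(\varepsilon+E)+o(\eta+E)
 \leq C\bigl(\eta+\sqrt{\eta E}\bigr)+o(\eta+E).
\]
Therefore $E\leq C\eta$. Then \eqref{eq:small} says that $\eta=o(\eta)$,
which contradicts $\eta>0$.
\end{proof}

\section{Limits of stable surfaces}\label{sec:compact}

In this section we assume in addition that every $\Sigma_j$ is stable and
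is not a spherical cap. We examine the sequence from the largest scale down
to the smallest.

\begin{lemma}\label{lem:bubble}
We have $|S|\leq C/d_\Gamma$, and (T2) holds. Away from the origin, the
rescaled surfaces $H\Sigma$ converge smoothly and with multiplicity one to
a unit sphere through the origin, and $H^2\area(\Sigma)\to4\pi$. There is
$a_0>0$ such that $\Sigma\cap B_{a_0/H}$ is strongly stable.
\end{lemma}

\begin{proof}
The function $|S|\min(d_\Gamma,1/H)$ is uniformly bounded. Otherwise,
rescaling at its maximum would produce a complete stable minimal surface
that is not flat, contrary to (S1). Also $H|X|$ is uniformly bounded.
Otherwise a pointed limit of $H\Sigma$ would be complete, hence a sphere,
and $\Sigma$ would be closed. So $|S|\leq C/d_\Gamma$.

For the next three paragraphs we replace $\Sigma$ by $H\Sigma$. The mean
curvature is now one, $|X|\leq C$, and the boundary shrinks to the origin.
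Let $L$ be a pointed limit, based at points that stay away from the origin.
Then $L$ is stable, it is complete for $\tilde I=|X|^{-2}I$, and
$|S||X|\leq C$ on it. By Lemma \ref{lem:point} it is not strongly stable.

By compactness there is therefore $\Lambda_0$ such that, for large $j$, no
$\tilde I$-ball of radius $\Lambda_0$ centered in
$\Sigma\setminus B_{1/2}$ is strongly stable. Any two such balls meet. So
$\Sigma\setminus B_{1/2}$ lies in one $\tilde I$-ball of radius
$2\Lambda_0$, and it has bounded area by the curvature estimate. Formula
\eqref{eq:first} with $Y=X$ gives $\int_\Sigma(1+p)\to0$. Since
$1+p\geq\frac12$ in $B_{1/2}$, the total area is bounded. By
\eqref{eq:mono} below, $\area(L\cap B_t)\leq Ct^2$.

Hence $L$ has logarithmic cutoff functions $\chi\to1$ with
$\int|\nabla\chi|^2\to0$. The function $f=1+p$ and its gradient are
bounded, $\int_Lf=0$, and $\Delta f+|S|^2f=|\So|^2$. Integrating by parts,
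\[
 Q(\chi f)=\int f^2|\nabla\chi|^2-\int\chi^2f|\So|^2
 =-\int\chi^2|\So|^2+o(1).
\]
The second equality comes from testing $\Delta f=|\So|^2(1-f)-2f$ against
$\chi^2$. We correct the mean of $\chi f$ by a vanishing multiple of a
fixed test function, and stability gives $\So=0$. Since $L$ is not closed,
it is a unit sphere punctured at the origin. Two different such limits
would give two disjoint domains of $\Sigma$, neither strongly stable. So
there is at most one, and it has multiplicity one. There is at least one,
by Barbosa's theorem. A sphere with a sufficiently small disk removed is
not strongly stable, and this gives $a_0$.

It remains to justify the area ratios, which we do at the original scale.
Apply \eqref{eq:first} to $Y=(X-x)/\max(|X-x|,t)^2$. Outside $B_t(x)$ we
have $\DD Y\geq-H^2/2$, and inside it $\DD Y\geq2(1-Ht)/t^2$. So
\begin{equation}\label{eq:mono}
 2(1-Ht)\,\frac{\area(\Sigma\cap B_t(x))}{t^2}
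 \leq\frac{H^2}2\area(\Sigma)+\int_\Gamma|\langle Y,\nu\rangle| .
\end{equation}
The last integral is at most the length of the radial projection of
$\Gamma$ from $x$, which is at most $2\pi$. As $H^2\area(\Sigma)$ is
bounded, (T2) follows. In particular no area of $H\Sigma$ concentrates at
the origin.
\end{proof}

By Lemma \ref{lem:bubble}, $\Sigma$ converges smoothly in
$\R^3\setminus\Gamma$, with finite multiplicities, to an embedded minimal
surface $\Sigma_\infty$. By (T2), no area concentrates on $\Gamma$.

\begin{lemma}\label{lem:end}
There is $R\geq2$ such that $\Sigma\setminus B_R$ is a disk and
$\Sigma_\infty\setminus B_R$ is a single end of multiplicity one. The
maximum $m$ of $|X|^{7/2}|\So|$ on $\Sigma\setminus B_2$ is attained in
$B_R$, and so it is bounded. There are vectors $\ee=\ee_j$ such that
$|c-\ee|\leq Cm|X|^{-5/2}$ on $\Sigma\setminus B_R$.
\end{lemma}

\begin{proof}
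Let $t_j\to\infty$ with $H_jt_j\to0$. By Lemmas \ref{lem:point} and
\ref{lem:bubble}, $\Sigma/t_j$ converges smoothly away from the origin to a
union of planes. For $x=0$ and $t\geq1$, the boundary term in
\eqref{eq:mono} is at most $2\pi/t^2$. So the limit has area at most
$\pi t^2$ in each ball $B_t$. It also meets every sphere $\partial B_t$,
because $\Sigma$ is connected. It is therefore one plane through the
origin, with multiplicity one.

Since $t_j$ was arbitrary, there are $R$ and $a>0$ such that, for
$R\leq t\leq a/H$, the set $\Sigma\cap\{t\leq|X|\leq2t\}$ is a single
nearly flat annulus of intrinsic diameter at most $Ct$. Together with Lemma
\ref{lem:bubble}, this proves the first assertion.

We have $m>0$, since $\Sigma$ is not a cap. Suppose that $m$ is attained at
points $X_j$ with $|X_j|\to\infty$. Rescale by $1/|X_j|$, and normalize the
Hopf differential to have norm one at $X_j$. In the limit we get a nonzero
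holomorphic quadratic differential of norm at most $|X|^{-7/2}$, on a plane
or a sphere punctured at the origin. It has a pole of order at most three
at the origin. In the case of the plane it is $O(|X|^{-4})$ at infinity, so
it is regular there. But a nonzero meromorphic quadratic differential on
the Riemann sphere has at least four poles, counted with multiplicity. So
the points $X_j$ are bounded, and we enlarge $R$ accordingly.

Finally, let $\ee$ be the value of $c$ at a point of $\Sigma$ farthest from
the origin. The estimate follows by integrating
$|\nabla c|=|\So|\leq m|X|^{-7/2}$ outward through the dyadic annuli.
\end{proof}

\begin{lemma}\label{lem:flat}
Either $\Sigma_\infty=\mu D+(P\setminus\overline D)$ with
$\mu\in\{0,1,2\}$, or $\Sigma_\infty=\mu D+(\Pi\setminus\Gamma)$ with
$\mu\in\{0,1\}$ and $\Pi$ a plane different from $P$.
\end{lemma}

\begin{proof}
The field $Y=zX-\rho\kk$ is conformal and vanishes on $\Gamma$. Put
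$\varphi=z+H\langle Y,N\rangle$. Then $\DD Y=2\varphi$. So $\varphi$
vanishes on $\Gamma$ and has mean zero, by \eqref{eq:first}. We have
\begin{align*}
 (\Delta+|S|^2)\langle Y,N\rangle&=-2\bigl(Hz+\langle N,\kk\rangle\bigr),\\
 (\Delta+|S|^2)z&=2H\langle N,\kk\rangle+|S|^2z ,
\end{align*}
and therefore $(\Delta+|S|^2)\varphi=|\So|^2z$. The inequality
$Q(\varphi)\geq0$ now gives
\[
 \int_\Sigma|\So|^2z^2\leq H\int_\Sigma|\So|^2|z||Y|
 \leq CH\int_\Sigma|\So|^2d_\Gamma^2\,(1+|X|).
\]
The last integral is bounded, by (T2). Indeed $|\So|\,d_\Gamma\leq C$
everywhere, and outside $B_2$ the integrand is $O(|X|^{-4})$ by Lemma
\ref{lem:end}. Hence $zS=0$ on $\Sigma_\infty$, and every component of
$\Sigma_\infty$ is flat. There is only one end, so $\Sigma_\infty$ has one
of the two stated forms, for some integer $\mu\geq0$.

To bound $\mu$, apply \eqref{eq:first} to a compactly supported field equal
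to $X$ near $\overline D$, and pass to the limit. We get
$2\pi(\mu-1)\leq2\pi$ in the first case and $2\pi\mu\leq2\pi$ in the
second.
\end{proof}

\begin{lemma}\label{lem:sheets}
The sequence is three-sheeted.
\end{lemma}

\begin{proof}
\emph{Step 1: the curvature is unbounded.} Otherwise the convergence is
smooth up to the boundary, and the component of the limit that carries the
boundary is $\overline D$ or $P\setminus D$. In the first case the
connected surface $\Sigma$ would be a graph over $\overline D$, contrary to
Lemma \ref{lem:bubble}. In the second case $\Sigma\cap B_R$ would be an
annulus. Then $\Sigma$ would be a disk, by Lemma \ref{lem:end}, and hence a
cap.

\emph{Step 2: half of Enneper's surface appears.} Let
$\lambda_j^{-1}=\max|S|\to\infty$. The maximum is attained within distance
$C\lambda_j$ of a point $x_j\in\Gamma$, and we may assume $x_j\to x_0$. Put
$\Theta_j(t)=\area(\Sigma\cap B_t(x_j))/\pi t^2$. The boundary monotonicity
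formula gives $\Theta_j(t)\leq\Theta_j(t')+Ct'$ for $t\leq t'\leq1$. By
Lemma \ref{lem:flat}, the density of $\Sigma_\infty$ at $x_0$ is at most
$3/2$.

Therefore $(\Sigma-x_j)/\lambda_j$ converges smoothly to a properly
immersed, strongly stable minimal surface that is not flat and is bounded
by a line $l$. Its density at infinity is at most $3/2$. No interior point
is mapped to $l$: the density there would be at least $3/2$, so the limit
would be a cone, and hence flat. By (S1) the component containing the
boundary is not flat. This component is embedded. Indeed, its sheets do not
cross, so by the maximum principle its multiple points form an open and
closed subset of its interior, and there are none near the boundary. By
(S3) it is half of Enneper's surface. By the density bound there is no
other component.

\emph{Step 3: the intermediate scales.} It follows from Step 2 that
$\Sigma_\infty$ has density $3/2$ at $x_0$, and that
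$\Theta_j(t_j)\to3/2$ whenever $\lambda_j\ll t_j\ll1$. By monotonicity,
every limit of $(\Sigma-x_j)/t_j$ is a cone of density $3/2$. Away from $l$
it is smooth and embedded, and the convergence is smooth. Its link consists
of disjoint great circles and half great circles, the latter ending on $l$.
A full great circle missing $l$ would meet every other component, and by
itself it gives an integer density. So the cone consists of three
half-planes bounded by $l$, counted with multiplicity.

Consequently there are $K$ and $t_0>0$ with the following property. For
large $j$ and $K\lambda_j\leq t\leq t_0$, the curve $\{s=t\}$ in the
meridian half-plane through $x_j$ meets $\Sigma$ transversally in exactly
three points. At $t=K\lambda_j$, \eqref{eq:enneper} shows that the values
of $\tau$ at these points satisfy
\begin{equation}\label{eq:order}
 \tau_1<\tau_2<\tau_3<\tau_1+2\pi .
\end{equation}
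The three points move continuously with $t$ and remain distinct, so
\eqref{eq:order} holds up to $t=t_0$.

On the other hand, \eqref{eq:enneper} shows that the oscillation of $\tau$
near $x_j$ is at least $2\pi-o(1)$. By \eqref{eq:tube}, for each fixed
small $t$,
\begin{equation}\label{eq:range}
 \max_{\Sigma\cap\{s=t\}}\tau-\min_{\Sigma\cap\{s=t\}}\tau
 \geq2\pi-8t-o(1).
\end{equation}

\emph{Step 4: identification of the limit.} The density of $\Sigma_\infty$
at $x_0$ is $3/2$. Suppose we are in the second case of Lemma
\ref{lem:flat}. Then $\mu=1$ and $x_0\in\Pi$. The plane $\Pi$ does not
cross $D$, so it is tangent to $\Gamma$ at $x_0$. We have
\[
 -\rho-iz=-\bigl(\langle X-x_0,x_0\rangle+iz\bigr)-\tfrac12|X-x_0|^2 ,
\]
and on $\Pi$ the first term stays on a nonreal line through $0$. So on the
connected set $\Pi\setminus\{x_0\}$ the limit of $\tau$ takes values in an
interval $[\alpha,\alpha+\pi]+2\pi k$, with $0<\alpha<\pi$ and $k$ an
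integer. Normalize the lift so that $\tau\to0$ on $D$. Then
\eqref{eq:order} forces $k\in\{0,-1\}$. The left side of \eqref{eq:range}
is thus at most $\max(\alpha+\pi,2\pi-\alpha)+o(1)$. For small $t$ this is
a contradiction.

So $\Sigma_\infty=2D+(P\setminus\overline D)$. The limits of $\tau$ are
even multiples of $\pi$ on the inner sheets and an odd multiple on the
outer one. By \eqref{eq:order} and \eqref{eq:range}, they are $0$ and
$2\pi$ on the inner sheets and $\pi$ on the outer one, after normalizing
the lift. Since $N$ points into $W^-$, it points toward decreasing $\tau$
at the first and third crossings in \eqref{eq:order}, and toward increasing
$\tau$ at the second. This means that $N\to\kk$ on all three sheets, and
(T1) holds.

It remains to check (T3). The limit is flat, so $m\to0$ and $\ee\to\kk$, by
Lemma \ref{lem:end}. On the outer sheet, $c-\ee$ solves the linear system
$\Delta(c-\ee)=-\langle\nabla c,\nabla(c-\ee)\rangle N$. The interior
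gradient estimate, at the point where $m$ is attained, gives
$m\leq C\|c-\ee\|_{L^2(\Sigma\cap B_{2R}\setminus B_1)}$. Now (T3) follows
from Lemma \ref{lem:end}.
\end{proof}

\section{Proof of Theorems A and B}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
If no such $\varepsilon_0$ existed, there would be a sequence of embedded
stable surfaces bounded by the unit circle, none of them a cap, with
$H_j\to0$. By Lemma \ref{lem:sheets} a subsequence would be three-sheeted.
This contradicts Lemma \ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $r=1$. By \cite{Espinar,MN} it suffices to show that the genus $g$ of
$\Sigma$ is zero. Suppose that $g\geq1$.

Let $\iota$ be the inversion in the unit sphere followed by the reflection
in $P$. This M\"obius transformation fixes $\Gamma$ pointwise and acts as
$-\Id$ on its normal planes. So $X$ and $\iota\circ X$ together define a
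$C^{1,1}$ immersion into $\Sf^3=\R^3\cup\{\infty\}$ of a closed orientable
surface of genus $2g$. The geodesic curvature of $\partial\Sigma$ is
$\cos\omega$. By conformal invariance and the Gauss--Bonnet theorem, the
Willmore energy of the closed surface is
\[
 \int_\Sigma|\So|^2+4\pi\chi(\Sigma)
 =2\Bigl(H^2\area(\Sigma)+\int_\Gamma\cos\omega\Bigr).
\]
An immersed closed surface of positive genus has Willmore energy at least
$2\pi^2$, by F. C. Marques and A. Neves \cite{MarquesNeves} together with
P. Li and S.-T. Yau \cite{LiYau}. By smoothing, this also holds for
$C^{1,1}$ immersions.

Since $V=-\frac13\int_\Sigma p$, formula \eqref{eq:first} with $Y=X$ gives
$\area(\Sigma)=3HV+\frac12\int_\Gamma\cos\omega$. The mean of
$e^{i\omega}$ lies in the closed unit disk and has imaginary part $H$, so
$\int_\Gamma\cos\omega\leq2\pi h$. With $|V|\leq\frac83$ we obtain
\[
 \pi^2\leq8H^3+\pi(2+H^2)h .
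\]
Using $H^3\leq(1-h^2)(1-\frac12h^2)$ and $\pi<3.15$, the right side is at
most
\[
 8+(9.45\,h-12h^2)+h^3(4h-3.15).
\]
For $h\leq0.7875$ the last term is nonpositive and the middle one is at
most $1.861$. For $0.7875\leq h\leq1$ the middle term is nonpositive and
the last one is at most $0.85$. In both cases the sum is at most $9.861$,
which is less than $\pi^2$. This contradiction shows that $g=0$.
\end{proof}

\section*{Use of AI tools}
This paper was written by Claude, an AI model. Its proofs have not been
refereed or formally verified.

\end{document}
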